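# A short proof of the stability classification of discontinuous standing waves for the cubic NLS on a δ′ star graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angulo Pava and Muñoz determined, away from threshold frequencies, the orbital stability of the positive discontinuous standing waves of the cubic NLS on a star graph with an attractive δ′ vertex. We prove their theorem without spectral theory or abstract stability theorems. The mass-constrained Hessian is the sum of a positive term and an explicit quadratic form in the $N$ vertex values. The sign of that form is decided by one $2\times2$ determinant, and nonlinear instability follows from two differential inequalities. The only result on the equation that we quote is well-posedness. The proof also settles two families of threshold cases that were left open.

## 1. Statement and background

Let $N\ge2$ and $Z<0$. On $N$ half-lines $x>0$, with time denoted by $\tau$, consider

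$$
i\partial_\tau u_j+u_j''+|u_j|^2u_j=0,\qquad u_1'(0)=\dots=u_N'(0),\qquad \sum_j u_j(0)=Z\,u_1'(0). \tag{1}
$$

The energy space is $X=H^1(0,\infty)^N$, with norm $\|\cdot\|$. We use the following standard fact [AG, Theorem 3.22]: *every datum in $X$ generates a unique solution $u\in C(\mathbb R;X)$, and this solution conserves mass and energy.* By the equation, $u\in C^1(\mathbb R;X^*)$.

Fix $1\le n\le N-1$, and put $m=N-n$ and

$$X_n=\{u\in X:\ u_1=\dots=u_n,\ \ u_{n+1}=\dots=u_N\}.$$

This is the space $X_{\rm mean}\cap H^1$ of [AM]. The flow preserves it, by uniqueness and the permutation symmetry of (1).

A standing wave $e^{i\omega\tau}\Theta$ is (orbitally) *stable* in $W\in\{X,X_n\}$ if

$$\sup_{\tau\in\mathbb R}d(u(\tau))\to0\quad\text{as }u(0)\to\Theta\text{ in }W,\qquad\text{where } d(u)=\inf_\theta\|u-e^{i\theta}\Theta\|.$$

Otherwise it is *unstable* in $W$.

### The theorems

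For $0<t<1$ put $s=\sqrt{1-t^2}$ and

$$
\alpha=\frac nt+\frac ms,\qquad \omega(t)=\frac{\alpha^2}{Z^2},\qquad D=s^2-t^2,\qquad G=N(ns^3-mt^3)-nmD .
$$

Let $(t_j,s_j)=(t,s)$ for $j\le n$ and $(t_j,s_j)=(s,t)$ for $j>n$. With $\omega=\omega(t)$, define

$$
\Theta^t_j(x)=\sqrt{2\omega}\,\operatorname{sech}(\sqrt\omega\,x+a_j),\qquad \tanh a_j=t_j,\quad \operatorname{sech}a_j=s_j. \tag{2}
$$

Edge $j$ has *type A* if $t_j<1/\sqrt2$ and *type B* if $t_j>1/\sqrt2$.

Let $t^*$ be the solution of $ns^3=mt^3$. Let $t^\sharp$ be the zero of $G$, which exists and is unique by Lemma 4. Set

$$
\omega_n^*=\omega(t^*)=\frac{(n^{2/3}+m^{2/3})^3}{Z^2},\qquad \widehat\omega=\omega(1/\sqrt2)=\frac{2N^2}{Z^2},\qquad \omega_n^\sharp=\omega(t^\sharp).
$$

These are the thresholds of [AM], where $-G$ is denoted by $\mathcal N_n$. The two main theorems of that paper are as follows.

**Theorem 1** ([AM, Theorem 1.1]). *Each $\Theta^t$ is the profile of a standing wave of frequency $\omega(t)\ge\omega_n^*$, and it is discontinuous at the vertex unless $t=1/\sqrt2$. Up to the order of the edges, every positive discontinuous profile has this form for some $n$ and $t$.*

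*The map $t\mapsto\omega(t)$ is a decreasing diffeomorphism of $(0,t^*)$ onto $(\omega_n^*,\infty)$. Inverting it gives a smooth curve of profiles $\omega\mapsto\Theta_{\omega,n}\in H^2$. If $2n\le N$ or $\omega>\widehat\omega$, the first $n$ edges have type A and the others have type B. If $2n>N$, the types are exchanged for $\omega<\widehat\omega$, and the profile is continuous at $\omega=\widehat\omega$.*

**Theorem 2** ([AM, Theorem 1.2]). *The wave $e^{i\omega\tau}\Theta_{\omega,n}$ behaves as follows.*

| Split | Frequency | In $X_n$ | In $X$ | Cases in [AM] |
|---|---|---|---|---|
| $2n=N$ | $\omega>\omega_n^*$ | stable | stable if $n=1$, unstable if $n\ge2$ | 1a, 2a, 3a |
| $2n<N$ | $\omega>\omega_n^\sharp$ | stable | stable if $n=1$, unstable if $n\ge2$ | 1b, 2c, 3b |
| $2n>N$ | $\omega>\widehat\omega$ | stable | unstable | 2b, 3d |
| $2n<N$ | $\omega_n^*<\omega<\omega_n^\sharp$ | unstable | unstable | 3c |
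| $2n>N$ | $\omega_n^*<\omega<\widehat\omega$ | unstable | unstable | 3e |

We deduce Theorem 2 from a single rule, valid for all $t\in(0,1)$.

**Theorem 3.** *Let $k$ be the number of type A edges of $\Theta^t$.*

1. *If $DG>0$, the wave is stable in $X_n$. If also $k=1$, it is stable in $X$.*
2. *If $DG<0$, it is unstable in $X_n$, and hence in $X$.*
3. *If $k\ge2$, it is unstable in $X$.*

### Previous work

Adami and Noja [AN] treated the δ′ interaction on the line. Angulo Pava and Goloshchapova [AG] studied the continuous wave on the star graph. Goloshchapova [Go] proved existence and instability of some discontinuous waves.

The only proof of Theorem 2 known to me is that of [AM]. It counts the eigenvalues of a half-line Neumann operator, constructs Weyl functions by a Volterra equation, and proves their monotonicity. From these it obtains the Morse index of the linearization in three regimes. It then computes the kernel and the slope of the mass. Finally it applies the theorems of Grillakis–Shatah–Strauss [GSS], Grillakis [Gr] and Henry–Perez–Wreszinski [HPW], the last of which needs a $C^2$ flow map.

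### What is new

- The identity of Lemma 6 includes the mass constraint from the start. It replaces the Morse index count, the kernel computation and the slope criterion.
- Instability is proved directly for the nonlinear flow, by the same argument in every case. No eigenvalue, semigroup bound or smoothness of the flow map is used.
- The instability argument needs no nondegeneracy. It therefore gives instability at $\omega=\omega_n^*$ for $2n\ne N$, and at $\omega=\omega_n^\sharp$ for $2\le n<N/2$. Both are listed as undecided in [AM, Table 1].

The existence computation follows [AM]. Identity (4) below is Jacobi's, and [AM] use it for $L_-$. Minimizing with prescribed vertex values and mass is a linearized version of an idea used for δ vertices in [ACFN]. The statement of Proposition 8 is classical, and its stability half is the usual Lyapunov argument [W, GSS]. Our proof of its instability half adapts to the nonlinear flow the convexity argument for linear energy principles (cf. [LMP]).

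Like the main theorems of [AM], this paper concerns the cubic equation. We do not treat the partial extension to other powers in [AM, Section 8].

## 2. The waves

**Proof of Theorem 1.** A positive $H^2$ solution of $-\psi''+\omega\psi=\psi^3$ on a half-line satisfies $\psi'^2=\omega\psi^2-\psi^4/2$. Hence $\omega>0$, and the components of a positive profile have the form (2) for some real shifts $a_j$. The vertex conditions read

$$s_jt_j=\mu\ \text{ for all } j,\qquad \sum_j s_j=|Z|\sqrt\omega\,\mu ,$$

for some $\mu$. Thus $\mu>0$, all $t_j>0$, and the second condition is equivalent to $\sum_j1/t_j=|Z|\sqrt\omega$. Each $t_j^2$ is a root of $y(1-y)=\mu^2$, and the two roots add up to $1$. This proves the first paragraph, apart from the bound on $\omega(t)$.

Next, $\alpha'(t)=(mt^3-ns^3)/(t^2s^3)$ is negative on $(0,t^*)$ and positive on $(t^*,1)$, and $\alpha(0+)=\infty$. This gives the bound and the diffeomorphism. The curve is smooth in $H^2$ because all derivatives of sech decay exponentially. The assertions on types follow because $t^*-1/\sqrt2$ has the sign of $n-m$. ∎

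**Lemma 4.** *$G$ has exactly one zero $t^\sharp\in(0,1)$. It is positive before $t^\sharp$ and negative after it. Moreover,*

$$
t^\sharp<t^*<\tfrac1{\sqrt2}\ \text{ if } n<m,\qquad t^\sharp=t^*=\tfrac1{\sqrt2}\ \text{ if } n=m,\qquad \tfrac1{\sqrt2}<t^*<t^\sharp\ \text{ if } n>m .
$$

*Proof.* Write $t=\sin\phi$ and $s=\cos\phi$. Since $(s+t)^2-1=2st$,

$$
F(\phi):=\frac{Nn}{t}+\frac{Nm}{s}-\frac{nm}{st}=\frac{n^2}{t}+\frac{m^2}{s}+\frac{2nm}{1+s+t}.
$$

The first expression gives $F'(\phi)=-G/(st)^2$. The second is a sum of reciprocals of positive, strictly concave functions of $\phi$. So $F$ is strictly convex on $(0,\pi/2)$ and tends to $\infty$ at both ends. This proves the assertions on the sign of $G$. Finally, $G(t^*)=-nmD(t^*)$, and $D(t^*)$ has the sign of $m-n$. ∎

## 3. The Hessian

Fix $t$. The scaling $u\mapsto\omega^{-1/2}u(x/\sqrt\omega,\tau/\omega)$ reduces us to $\omega=1$ and $Z=-\alpha$. Note that $\alpha=\sum_j1/t_j>N$. The profile is now $\Theta_j=\sqrt2\,\sigma_j$, where $\sigma_j=\operatorname{sech}(x+a_j)$ satisfies

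$$
\sigma_j''=\sigma_j-2\sigma_j^3,\qquad (\sigma_j,\sigma_j',\sigma_j'')(0)=s_j\,(1,\,-t_j,\,t_j^2-s_j^2),\qquad \int_0^\infty\sigma_j^2=1-t_j. \tag{3}
$$

Write $(f,g)=\operatorname{Re}\sum_j\int f_j\bar g_j$, and use the same notation for duality. Equation (1) is $i\dot u=Hu-|u|^2u$, where the symmetric operator $H:X\to X^*$ is given by

$$(Hf,f)=(f',f')-\alpha^{-1}\Big|\sum_jf_j(0)\Big|^2 .$$

With products taken componentwise, put

$$
L_-=H+1-\Theta^2,\qquad L_+=H+1-3\Theta^2,\qquad Q_\pm(f)=(L_\pm f,f),
$$

$$
Y=\{f\in X:\ f\text{ is real and }(f,\Theta)=0\}.
$$

We use one identity twice. Suppose that $\varphi''=V\varphi$ on $[0,\infty)$, that $\varphi$ has no zero there, and that $V$ and $\ell=\varphi'/\varphi$ are bounded. Then $\ell'+\ell^2=V$, and an integration by parts gives, for real $f\in H^1(0,\infty)$,

$$
\int_0^\infty (f'^2+Vf^2)=\int_0^\infty(f'-\ell f)^2-\ell(0)f(0)^2. \tag{4}
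$$

The integral on the right vanishes only if $f$ is a multiple of $\varphi$.

**Lemma 5.** *$Q_-$ is positive definite on $Y$.*

*Proof.* Apply (4) with $\varphi=\sigma_j$, and then Cauchy–Schwarz with $\alpha=\sum1/t_j$:

$$Q_-(w)\ \ge\ \sum_jt_jw_j(0)^2-\frac1\alpha\Big(\sum_jw_j(0)\Big)^2\ \ge\ 0 .$$

If $Q_-(w)=0$, then $w_j=c_j\sigma_j$, and $t_jw_j(0)=c_j\,st$ is independent of $j$. So $w$ is a multiple of $\Theta$, and $w\in Y$ forces $w=0$. ∎

The next lemma is the main step. For $b\in\mathbb R^N$ define

$$
R(b)=\sum_j\frac{t_j^2-s_j^2}{t_j}\,b_j^2-\frac1\alpha\Big(\sum_jb_j\Big)^2+\frac1{\alpha-N}\Big(\sum_j\frac{s_j}{t_j}\,b_j\Big)^2 .
$$

Let $\Pi\subset\mathbb R^N$ be the plane of vectors $(\xi,\dots,\xi,\eta,\dots,\eta)$ in which $\xi$ occupies the first $n$ places.

**Lemma 6.** *There is a linear map $b\mapsto h^b$ from $\mathbb R^N$ to $Y$, with $h^b(0)=b$, that sends $\Pi$ into $X_n$ and has the following property. For every $v\in Y$, with $b=v(0)$,*

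$$Q_+(v)=R(b)+Q_+(v-h^b),$$

*and the last term is positive unless $v=h^b$.*

*Proof.* Combine the generators of translation and scaling:

$$
h_j=c_j\sigma_j'+\kappa\,(x\sigma_j)',\qquad \kappa=\frac1{\alpha-N}\sum_j\frac{s_j}{t_j}b_j,\qquad c_j=\frac{\kappa s_j-b_j}{s_jt_j}.
$$

From (3) and $s_j^2+t_j^2=1$ we get

$$
\begin{aligned}
h_j(0)&=-c_js_jt_j+\kappa s_j=b_j,\\
-h_j'(0)&=-c_js_j(t_j^2-s_j^2)+2\kappa s_jt_j=\frac{t_j^2-s_j^2}{t_j}\,b_j+\kappa\,\frac{s_j}{t_j},\\
2\int_0^\infty\sigma_jh_j&=-c_js_j^2+\kappa(1-t_j)=\frac{s_j}{t_j}\,b_j-\kappa\Big(\frac1{t_j}-1\Big).
\end{aligned}
$$

The last line sums to zero over $j$ by the choice of $\kappa$. Hence $h^b:=h$ lies in $Y$. It lies in $X_n$ if $b\in\Pi$.

The expression $-\partial_x^2+1-6\sigma_j^2$ sends $\sigma_j'$ to $0$, $\sigma_j$ to $-4\sigma_j^3$, and $x\sigma_j'$ to $-2\sigma_j''$. It therefore sends $h_j$ to $-2\kappa\sigma_j$. Since $(\sigma_j)_j$ is orthogonal to $Y$, integration by parts leaves only vertex terms:

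$$
(L_+h,y)=-\sum_jh_j'(0)\,y_j(0)-\frac1\alpha\sum_jb_j\sum_jy_j(0)\qquad(y\in Y).
$$

For $y=h$ this equals $R(b)$. For $y=z:=v-h$ it vanishes, because $z(0)=0$. This proves the identity.

Finally, $a_j>0$, so $\sigma_j'$ has no zero on $[0,\infty)$ and $\sigma_j''/\sigma_j'$ is bounded. By (4) with $\varphi=\sigma_j'$,

$$Q_+(z)=\sum_j\int_0^\infty\Big(z_j'-\frac{\sigma_j''}{\sigma_j'}z_j\Big)^2 .$$

If this vanishes, each $z_j$ is a multiple of $\sigma_j'$ with $z_j(0)=0$, so $z=0$. ∎

**Lemma 7.** *If $DG>0$, then $R$ is positive definite on $\Pi$, and also on $\mathbb R^N$ when $k=1$. If $DG<0$, then $R$ takes a negative value on $\Pi$. If $k\ge2$, then $R$ takes a negative value on $\mathbb R^N$.*

*Proof.* Let $\bar b=(\xi,\dots,\xi,\eta,\dots,\eta)\in\Pi$ be obtained by averaging $b$ over each of the two groups of edges. Averaging does not change the two linear forms in $R$, so

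$$
R(b)=R(\bar b)+\sum_j\frac{t_j^2-s_j^2}{t_j}\,(b_j-\bar b_j)^2 .
$$

The coefficients are negative on type A edges and positive on type B edges. If $i\neq j$ both have type A, then $R(e_i-e_j)<0$. If $k=1$, then $b_j=\bar b_j$ on the type A edge, so the sum is positive unless $b=\bar b$.

It remains to study $R$ on $\Pi$. Put $p=n/t$ and $q=m/s$, so that $\alpha=p+q$ and

$$R(\bar b)=D(q\eta^2-p\xi^2)-\frac{(pt\xi+qs\eta)^2}{\alpha}+\frac{(ps\xi+qt\eta)^2}{\alpha-N}.$$

Since $(ps\xi+qt\eta)^2-(pt\xi+qs\eta)^2=D(p^2\xi^2-q^2\eta^2)$, this becomes

$$
\alpha R(\bar b)=pqD\,(\eta^2-\xi^2)+\frac N{\alpha-N}\,(ps\xi+qt\eta)^2 .
$$

This binary form is positive at $\xi=\eta=1$. Using $p^2s^2-q^2t^2+pqD=\alpha(ps^2-qt^2)$, we find that its determinant is

$$
pqD\Big[\frac{N(p^2s^2-q^2t^2)}{\alpha-N}-pqD\Big]
=\frac{\alpha pqD}{\alpha-N}\big[N(ps^2-qt^2)-pqD\big]
=\frac{\alpha pq}{(\alpha-N)st}\,DG .
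$$

So the form is positive definite if $DG>0$ and indefinite if $DG<0$. ∎

## 4. From the Hessian to the flow

**Proposition 8.** *Let $W\in\{X,X_n\}$.*

*(a) If $Q_+$ is positive definite on $Y\cap W$, the wave is stable in $W$.*

*(b) If $Q_+(h)<0$ for some $h\in Y\cap W$, the wave is unstable in $W$.*

*Proof.* **Coercivity.** If $Q\in\{Q_+,Q_-\}$ is positive definite on a closed subspace of $Y$, then $Q\ge c\|\cdot\|^2$ there for some $c>0$. Indeed, $Q=\|\cdot\|^2-K$, where $K$ is weakly sequentially continuous because $\Theta$ decays and the vertex term has rank one. If $\|f_l\|=1$ and $Q(f_l)\to0$, a weak subsequential limit $f$ has $K(f)=1$. Then $f\ne0$ and $Q(f)\le0$, a contradiction. In particular, $Q_-$ is coercive on $Y$.

**Coordinates.** For $d(u)$ small, let $\theta$ be the argument of $\sum_j\int u_j\Theta_j$, and write

$$
U:=e^{-i\theta}u=(1+\gamma)\Theta+v+iw,\qquad \gamma\in\mathbb R,\quad v,w\in Y,\quad \rho:=\|v+iw\| .
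$$

The phase $\theta$ is within $O(d(u))$ of an optimal one, so $|\gamma|+\rho$ is comparable to $d(u)$.

The quantities

$$M(u)=(u,u),\qquad S(u)=(Hu,u)+(u,u)-\tfrac12\sum_j\int|u_j|^4$$

are conserved, and $S'(\Theta)=0$. Let $\Delta M=M(u)-M(\Theta)$ and $\Delta S=S(u)-S(\Theta)$. The identity $\Delta M=(2\gamma+\gamma^2)M(\Theta)+M(v+iw)$ and the expansion of $S$ give

$$
\gamma=O(\rho^2+|\Delta M|),\qquad \Delta S=Q_+(v)+Q_-(w)+O(\rho^3+|\Delta M|). \tag{5}
$$

**Proof of (a).** If $u\in W$, then $v\in Y\cap W$. By (5) and coercivity, there is $d_0>0$ such that

$$d(u)^2\le C(|\Delta S|+|\Delta M|)\qquad\text{whenever } u\in W,\ d(u)\le d_0 .$$

The right side is conserved and tends to $0$ as $u(0)\to\Theta$. Given $0<\varepsilon\le d_0$, the continuous function $d(u(\tau))$ therefore never reaches $\varepsilon$ if $u(0)\in W$ is close enough to $\Theta$.

**Proof of (b).** Fix $\delta>0$ with $Q_+(h)+\delta^2Q_-(h)<0$. For small $\nu>0$ take

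$$u(0)=(1+\gamma_0)\Theta+\nu h+i\nu\delta h\in W,$$

where $\gamma_0=O(\nu^2)$ is chosen so that $\Delta M=0$. Then $\Delta S<0$ by (5).

Suppose that the wave is stable in $W$. Then for small $\nu$ the coordinates are defined for all $\tau$, and $\sup_\tau\rho\to0$ as $\nu\to0$. All constants below are independent of $\nu$ and $\tau$. By (5) and conservation, at all times

$$
\rho>0,\qquad \gamma=O(\rho^2),\qquad Q_+(v)+Q_-(w)\le C\rho^3. \tag{6}
$$

*Step 1: a weak norm of $v$ controls the perturbation.* Give $Y$ the Hilbert norm $Q_-^{1/2}$, and let $r$ be the norm of $(v,\cdot)$ in $Y^*$. Thus $r^2=Q_-(\zeta)$, where $\zeta\in Y$ is defined by $(L_-\zeta,y)=(v,y)$ for all $y\in Y$. We have

$$r\le C\rho,\qquad (v,v)\le Cr\rho,\qquad (v,w)^2\le r^2Q_-(w).$$

Since $Q_-(v)=Q_+(v)+2(\Theta^2v,v)$, (6) gives

$$c\rho^2\le Q_-(v)+Q_-(w)\le C\rho^3+Cr\rho .$$

As $\rho$ is small, $r$ and $\rho$ are comparable. Put $\lambda=(v,w)/r^2$. Then

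$$\lambda^2r^2\le Q_-(w),\qquad\text{and in particular }\ \lambda=O(1). \tag{7}$$

*Step 2: two differential inequalities.* Because $u\in C^1(\mathbb R;X^*)$, the functions $\theta$ and $\gamma$ are $C^1$. The equation gives, in $X^*$,

$$i\dot U=(\dot\theta-1)U+L_+v+iL_-w+O(r^2).$$

Pair this with $\Theta$. Since $(i\dot U,\Theta)=-(\dot w,\Theta)=0$, we get $\dot\theta-1=O(r)$. Multiples of $\Theta$ vanish as functionals on $Y$, so

$$\dot v=L_-w+O(r^2),\qquad \dot w=-L_+v+O(r^2)\qquad\text{in }Y^* .$$

As $v,w\in C(\mathbb R;Y)\cap C^1(\mathbb R;Y^*)$, we may differentiate $r^2$ and $(v,w)$. Using (6) and (7), we obtain

$$
r\dot r=(\dot v,\zeta)=(v,w)+O(r^3),
$$

$$
\frac{d}{d\tau}(v,w)=Q_-(w)-Q_+(v)+O(r^3)\ \ge\ 2Q_-(w)-Cr^3\ \ge\ 2\lambda^2r^2-Cr^3 .
$$

The first line says that $\dot r/r=\lambda+O(r)$. In $\dot\lambda=r^{-2}\frac d{d\tau}(v,w)-2\lambda\dot r/r$, the two terms $2\lambda^2$ then cancel. Hence, for some constant $C_1>0$,

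$$
\dot r\ge(\lambda-C_1r)\,r,\qquad \dot\lambda\ge-C_1r. \tag{8}
$$

*Step 3: growth.* By homogeneity, $\lambda_0:=\lambda(0)=\delta(h,h)/\|h\|_{Y^*}^2>0$ does not depend on $\nu$. Put $B=4C_1/\lambda_0$, and take $\nu$ so small that $C_1r\le\lambda_0/4$ and $Br\le\lambda_0/4$ for all $\tau$.

On any interval $[0,T]$ where $\lambda\ge\lambda_0/2$, (8) gives

$$\dot r\ge\lambda_0r/4,\qquad \dot\lambda+B\dot r\ge0 .$$

So $\lambda\ge\lambda_0-Br\ge3\lambda_0/4$ on that interval. By continuity, these bounds hold for all $\tau\ge0$. Thus $r(\tau)\ge r(0)e^{\lambda_0\tau/4}$, which contradicts the boundedness of $r$. ∎

## 5. Conclusion

**Proof of Theorem 3.** By Lemma 6, $Q_+$ is positive definite on $Y$ if $R$ is positive definite on $\mathbb R^N$. Likewise it is positive definite on $Y\cap X_n$ if $R$ is positive definite on $\Pi$. Also $Q_+(h^b)=R(b)$, with $h^b\in X_n$ for $b\in\Pi$. Now apply Lemma 7 and Proposition 8. ∎

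**Proof of Theorem 2.** We use Lemma 4 and the fact that $\omega(t)$ decreases on $(0,t^*)$.

- In the first three rows, $t<\min(t^\sharp,1/\sqrt2)$. So $D>0$, $G>0$ and $k=n$. In the third row $n>m\ge1$, so $k\ge2$.
- In the fourth row, $t^\sharp<t<t^*<1/\sqrt2$. So $D>0>G$.
- In the fifth row, $1/\sqrt2<t<t^*<t^\sharp$. So $D<0<G$.

Theorem 3 now gives every entry of the table. ∎

**Corollary 9** (threshold cases). *If $2n\neq N$, the wave $\Theta^{t^*}$, of frequency $\omega_n^*$, is unstable in $X_n$ and in $X$. If $2\le n<N/2$, the wave $\Theta^{t^\sharp}$, of frequency $\omega_n^\sharp$, is unstable in $X$.*

*Proof.* In the first case $DG=-nmD^2<0$. In the second case $k=n\ge2$. ∎

Up to the order of the edges, the only positive discontinuous wave whose stability in $X$ is not decided by Theorem 3 is $\Theta^{t^\sharp}$ with $n=1$ and $N\ge3$. This wave is also excluded from the theorem of [AM].
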